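\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introcorollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\dM}{\mathbf{M}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Cohomology of derived spaces of rational curves]{Exponential Bounds for the Cohomology of Derived Spaces of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

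\section*{Introduction}

We prove that the coherent cohomology of the derived moduli stack of genus zero stable maps to a projective scheme grows at most exponentially with the degree. The bound holds for each cohomology group separately. It allows arbitrary coherent insertions and cotangent lines with exponents of either sign, and it controls the action of the symmetric group on the marked points. The target may be singular, in which case no virtual class is available.

\subsection*{Background}

Kontsevich and Manin \cite{KM} conjectured that the genus zero Gromov--Witten potential of a smooth projective variety converges. In other words, the invariants of degree $d$ with $k$ insertions should be bounded by $k!\,C^{d+k}$. Zinger \cite{Z} made a precise conjecture for descendants and proved such bounds for complete intersections. Recent work treats flag varieties \cite{LLYZ}, and varieties with a torus action whose fixed points and one-dimensional orbits are isolated \cite{I}, \cite{Mi}. For an arbitrary smooth target, McLean \cite{Mc} obtained a bound which is factorial in a multiple of the degree. In $K$-theory the invariants are Euler characteristics \cite{L}. Iritani, Milanov and Tonita \cite{IMT} proved that the big quantum $K$-ring converges if $K(X)$ is generated by line bundles and the small $q$-shift operators converge.

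Behind these numbers lie vector spaces. The moduli space of stable maps has a derived structure \cite{CK}, \cite{STV}. Mann and Robalo \cite{MR} showed that it makes stable rational curves act on the derived category of the target, and that Lee's invariants are the Euler characteristics of the resulting cohomology groups. So the growth problem has a stronger form:
\begin{quote}
\emph{Are the cohomology groups themselves of exponential size, or is exponential growth only an effect of cancellation?}
\end{quote}
No estimate for intersection numbers or Euler characteristics answers this, and the groups are not invariant under deformation. We have not found the question posed in print in this form, and we know of no earlier bound for a general target. Even for a point there is something to prove. Products of nonnegative powers of cotangent lines on $\Mb_{0,n}$ have no higher cohomology \cite{P}, but this fails for exponents of mixed sign. We answer the question in genus zero.

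\subsection*{Set-up and Statements}

Let $X\subseteq\PP^N$ be a closed subscheme over $\CC$. Denote by $\dM_{k,d}(X)$ the derived stack of stable maps to $X$ of genus zero and degree $d$ with $k$ marked points. It carries evaluation maps $\ev_i$ and cotangent line bundles $L_i$. Given coherent sheaves $E_1,\dots,E_k$ on $X$ and integers $b_1,\dots,b_k$, put $|b|=\sum|b_i|$ and
\[
H^p_d(E,b)=H^p\Big(\dM_{k,d}(X),\ \bigotimes_{i=1}^k \ev_i^*E_i\otimes L_i^{b_i}\Big).
\]
Pull-backs and tensor products are derived. Any subgroup $\Sigma\subseteq S_k$ preserving the sequence of pairs $(E_i,b_i)$ acts on this space.

\begin{introtheorem}
Fix $X$ and a finite set $\mathcal E$ of coherent sheaves on $X$. There is a constant $C$ such that the following holds for all $d,k,p,b,\Sigma$ and all $E_i\in\mathcal E$.
\begin{enumerate}
\item[(i).] Each irreducible representation $\rho$ of $\Sigma$ occurs in $H^p_d(E,b)$ with multiplicity at most
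\[
\frac{k!}{|\Sigma|}\cdot\dim\rho\cdot C^{\,1+d+k+|b|+|p|}.
\]
\item[(ii).] If $X$ is smooth, the same bound without the term $|p|$ holds for the multiplicity of $\rho$ in $\bigoplus_pH^p_d(E,b)$.
\end{enumerate}
\end{introtheorem}

\begin{introcorollary}
Suppose that $X$ is smooth. Then
\[
\sum_p\dim H^p_d(E,b)\ \le\ k!\,C^{\,1+d+k+|b|}.
\]
If all the pairs $(E_i,b_i)$ are equal, the $S_k$-invariant part has dimension at most $C^{\,1+d+k+|b|}$. \qed
\end{introcorollary}

There are three steps in the proof. In \S1 we bound, equivariantly, the cohomology of any product of cotangent lines on $\Mb_{0,n}$. We move a $\QQ$-divisor continuously and record the jumps of its round-down, as one does with multiplier ideals (cf.\ \cite{B}). The process ends at line bundles governed by Hodge theory \cite{EV}. In \S2 we pass to $\Mb_{0,k}(\PP^N,d)$ by means of the torus action. Sums over fixed loci are estimated in \cite{Z} and \cite{I} as well; here they are applied to a Morse inequality in place of a localization formula. In \S3 we replace the equations of $X$ by a Koszul--Tate resolution, in the spirit of \cite{CK}. This resolution is infinite, but it grows only exponentially, and only an initial segment of linear length affects a given cohomology group.

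\subsection*{Examples}

\noindent\textbf{Example 1.} A $(-2)$-curve on a smooth surface is a rigid stable map with a one-dimensional obstruction space. It contributes $\CC\oplus\CC[1]$ to the cohomology of the structure sheaf. So it is counted by the Theorem, although it contributes zero to the Euler characteristic.

\smallskip\noindent\textbf{Example 2.} The factor $k!$ is needed. Take $X=\PP^2$, $k=3d-1$, $b=0$, and let every $E_i$ be the structure sheaf of a point. The Euler characteristic is the number of rational curves of degree $d$ through $k$ general points. This is at least $k!\,c^d$ for some $c>0$ \cite{DI}.

\smallskip\noindent\textbf{Example 3.} The term $|p|$ is needed for singular targets. Let $X=\operatorname{Spec}R$ with $R=\CC[y,z]/(y,z)^2$, let $d=0$ and $k=3$, and insert $\CC,\CC,\OO_X$. Then $H^{-i}=\operatorname{Tor}^R_i(\CC,\CC)$ has dimension $2^i$.

\smallskip\noindent\textbf{Example 4.} For smooth $X$, each curve class defines an open and closed substack of $\dM_{k,d}(X)$. So the Corollary bounds the sum of the absolute values of Lee's invariants over all classes of degree $d$. In particular the genus zero $K$-theoretic potential converges near the origin on the span of the algebraic classes. This numerical consequence is much weaker than the Theorem.

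\section{Notation and Conventions}

\noindent(0.1). The letter $C$ denotes a constant which may change from line to line. It is absolute in \S1, depends on $N$ in \S2, and depends on $X\subseteq\PP^N$ and $\mathcal E$ in \S3. We write $H^*$ for total cohomology.

\smallskip\noindent(0.2). Let $V$ be a finite-dimensional representation of a finite group $G$. Define $\|V\|_G$ to be the least number $r$ such that
\[
\dim(V\otimes P)^G\le \frac r{|G|}\dim P
\]
for every representation $P$. Equivalently, every irreducible $\rho$ has multiplicity at most $r\dim\rho/|G|$ in $V$. This quantity is at least $\dim V$, and it equals $\dim V$ when $V$ is free over $\CC[G]$. It is subadditive, does not increase on passing to a subquotient, and is unchanged by dualizing or twisting by a character. By Frobenius reciprocity:
\begin{enumerate}
\item[(a).] if $G$ permutes the summands of $V=\bigoplus V_x$, then $\|V\|_G\le\sum_x\|V_x\|_{G_x}$, where $G_x$ is the stabilizer of $x$;
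\item[(b).] $\|V\|_G\le[G:G']\,\|V\|_{G'}$ for any subgroup $G'$.
\end{enumerate}

\smallskip\noindent(0.3). Our trees have legs. The set of flags (half-edges and legs) at a vertex $v$ is $F_v$, and $n_v=|F_v|$. The vertex is \emph{stable} if $n_v\ge3$. For a tree $\tau$ put
\[
\Mb_\tau=\prod_v\Mb_{0,F_v},\qquad \tau!=\prod_vn_v!,
\]
where an unstable vertex contributes a point to $\Mb_\tau$.

The boundary of $\Mb_\tau$ has simple normal crossings. Its components $D_{S|S'}$ correspond to partitions $F_v=S\sqcup S'$ with $|S|,|S'|\ge2$; we call $S$ and $S'$ the \emph{sides}. If a set $J$ of components has nonempty intersection, this intersection is $\Mb_{\tau_J}$, where the \emph{refinement} $\tau_J$ has one new edge for each member of $J$. The other components meeting $\Mb_{\tau_J}$ restrict bijectively to its boundary components, and we identify them with their restrictions.

A flag $i$ at a stable vertex has a cotangent line $L_i$, of class $\psi_i$. For any two other flags $j\ne l$ at that vertex one has the standard relation
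\begin{equation}\label{psi}
\psi_i\ \sim\sum_{i\in S,\ \ j,l\in S'}D_{S|S'}.
\end{equation}

\smallskip\noindent(0.4). An \emph{ordering} of $\tau$ is a linear order on every $F_v$. There are $\tau!$ orderings, and a group of automorphisms fixing a leg acts freely on them. Counting plane trees shows that, up to isomorphism, there are at most $k!\,C^{e+k}$ ordered trees with $k\ge1$ labelled legs and at most $e$ edges. Applying this at each stable vertex, we find that if $\tau$ has $n$ flags then
\begin{equation}\label{ref}
\sum_{\sigma\text{ refines }\tau}\sigma!\ \le\ C^n\,\tau!.
\end{equation}

\section{Cotangent Lines of Both Signs}

Let $\tau$ be a tree and $G$ a group of automorphisms of $\tau$ fixing a leg. Attach $G$-invariant integers $a_i$ to the flags, with $a_i=0$ at unstable vertices. Put
\[
u_i=1+\big\lfloor\sqrt{|a_i|}\big\rfloor,\qquad U=\sum_iu_i .
\]
We call $u_i$ the \emph{mass} of $i$. The new flags of a refinement are given mass zero, and $u(S)$ is the total mass of a set $S$ of flags. Note that a refinement has at most $U$ new edges and at most $3U$ flags.

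\begin{proposition}\label{vertex}
One has $\big\|H^*(\Mb_\tau,\bigotimes L_i^{a_i})\big\|_G\le C^U\,\tau!$.
\end{proposition}

Both the equivariance and the square root will be needed in \S2. We prove the Proposition by working with a larger class of line bundles. A \emph{state} on a refinement $\sigma$ of $\tau$ consists of:
\begin{itemize}
\item a subgroup $G'\subseteq G$ preserving $\sigma$, and a $G'$-equivariant line bundle $\LL$ on $\Mb_\sigma$;
\item a $G'$-invariant $\QQ$-divisor $B=\sum\beta_DD$ supported on the boundary, with $0\le\beta_D\le1$;
\item $G'$-invariant rational numbers $\alpha_i$, indexed by the flags of $\tau$, with $\alpha_i$ between $0$ and $a_i$.
\end{itemize}
These are required to satisfy
\[
\LL+B\ \sim_\QQ\ \sum\alpha_i\psi_i .
\]
The \emph{size} of the state is $\|H^*(\Mb_\sigma,\LL)\|_{G'}$. We start from the state on $\tau$ with $\LL=\bigotimes L_i^{a_i}$, $B=0$ and $\alpha=a$, and aim for states of the following kind.

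\begin{lemma}\label{hodge}
A state on $\sigma$ with $\alpha=0$ and all $\beta_D<1$ has size at most $C^U\sigma!$.
\end{lemma}

\begin{proof}
Choose $r>0$ with $\LL^r\cong\OO(-rB)$. Exterior differentiation induces a flat connection on $\LL$ with logarithmic poles and residues $\beta_D\in[0,1)$. The isomorphism is unique up to a scalar, so the connection is $G'$-invariant. Let $\mathbf V$ be the local system of flat sections on the complement $M_\sigma$ of the boundary. The spectral sequence
\[
H^q\big(\Mb_\sigma,\Omega^p(\log)\otimes\LL\big)\ \Longrightarrow\ H^{p+q}(M_\sigma,\mathbf V)
\]
degenerates at $E_1$ \cite[Theorem 3.2]{EV}. Hence $H^*(\LL)$ is a subquotient of $H^*(M_\sigma,\mathbf V)$.

Let $Y=\prod_v\operatorname{Conf}_{F_v}(\CC)$ be the product of the configuration spaces of all the vertices. The equivariant map $Y\to M_\sigma$ has a continuous section. Indeed, at a stable vertex one sends three of the points to $0,1,\infty$ and then applies $z\mapsto1/(z-c)$, where $c-1$ is the largest modulus of the finite points. So $H^*(M_\sigma,\mathbf V)$ injects into $H^*(Y,\mathbf V)$.

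Order the points of each configuration lexicographically by real and imaginary parts, and record which consecutive real parts agree. This divides $Y$ into at most $2^{3U}\sigma!$ open cells, the Fox--Neuwirth cells. A cell determines an ordering of $\sigma$, so $G'$ permutes the cells freely. Therefore $H^*_c(Y,\mathbf V^\vee)$ is a subquotient of a free $\CC[G']$-module of dimension at most $2^{3U}\sigma!$. Poincar\'e duality completes the proof.
\end{proof}

The next lemma describes what happens when a coefficient of $B$ reaches an end of its interval.

\begin{lemma}\label{cross}
Fix a state on $\sigma$ and $\epsilon\in\{0,1\}$. Let $I$ be the set of boundary components with $\beta_D=\epsilon$. For each $J\subseteq I$ with nonempty intersection, including $J=\emptyset$, there is a state on $\sigma_J$ with the same $\alpha$, whose group is the stabilizer of $J$. Its coefficients are $1-\epsilon$ for $D\in I\setminus J$, and $\beta_D$ for $D\notin I$. The size of the given state is at most the sum of the sizes of these states.
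\end{lemma}

\begin{proof}
If $\epsilon=0$, take the product of the filtrations $\OO(-D)\subset\OO$ for $D\in I$. This filters $\LL$ with graded pieces
\[
\bigoplus_{|J|=j}\LL\Big(-\sum_{D\in I\setminus J}D\Big)\Big|_{\Mb_{\sigma_J}} .
\]
If $\epsilon=1$, put $\LL'=\LL(\sum_{D\in I}D)$ and use the exact sequence
\[
0\to\LL\to\LL'\to\bigoplus_{|J|=1}\LL'|_{\Mb_{\sigma_J}}\to\bigoplus_{|J|=2}\LL'|_{\Mb_{\sigma_J}}\to\cdots .
\]
In either case, the line bundle restricted to $\Mb_{\sigma_J}$ satisfies the defining relation of a state on $\Mb_\sigma$. The coefficients are as stated, together with coefficient zero on the members of $J$. So the relation restricts to $\Mb_{\sigma_J}$, and (0.2)(a) gives the inequality.
\end{proof}

We say that the members of $I$ \emph{cross}, and that the members of $J$ are \emph{cut}.

We now move $\alpha$ to zero in \emph{rounds}. A round has a sign, and runs for time $0\le t\le1$. At each moment certain flags $i$, for which $\alpha_i$ has that sign, are \emph{moving}: $\alpha_i$ approaches zero at speed $s_i$, the value of $|\alpha_i|$ at the start of the round. Thus $s_i\le u_i^2$. A rule depending only on the current tree selects the moving flags and an invariant relation
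\[
\sum_{i\text{ moving}}s_i\psi_i\ \sim_\QQ\ \sum m_DD,\qquad m_D\ge0 .
\]
We keep $\LL$ fixed and let each $\beta_D$ decrease (in a positive round) or increase (in a negative round) at speed $m_D$. This preserves the defining relation of a state. Whenever some coefficient equals $0$ (respectively $1$), possibly at $t=0$ or $t=1$, we apply Lemma \ref{cross}, choose a set $J$, and continue on the new tree.

A complete sequence of choices is a \emph{history}. There are finitely many, and the size at the start of the round is at most the sum over all histories of the final sizes. We use two rules.

\smallskip\noindent\emph{Rule I.} For a set $S$ of flags write $e(S)=\sum_{\{j,l\}\subseteq S}u_ju_l$, the sum being over pairs of distinct flags. For a flag $i$ of $\tau$ lying at the current vertex $v$, put $Z_i=e(F_v\setminus\{i\})$. Call $i$ \emph{free} if $u_i^2\le Z_i$. The free flags of the given sign move. Averaging \eqref{psi} with weights $u_ju_l$ gives the relation that we use:
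\[
\psi_i\sim_\QQ\sum_{S\ni i}\frac{e(S')}{Z_i}\,D_{S|S'} .
\]
Cutting can only decrease $Z_i$, so a flag which is free at some moment was free at all earlier moments.

\smallskip\noindent\emph{Rule II.} We are given an invariant set $A$ of flags of the given sign, containing at most one flag at each vertex. These flags move throughout the round. Averaging \eqref{psi} uniformly gives the relation
\[
\psi_i\sim_\QQ\sum_{S\ni i}\frac{\binom{|S'|}2}{\binom{n_v-1}2}\,D_{S|S'} .
\]

\begin{lemma}\label{count}
Under either rule, at most $C^U$ histories of a round cut a prescribed set $T$ of boundary components.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{vertex}]
Run a positive and a negative round under Rule I. Afterwards $\alpha_i=0$ for every free flag. At any vertex, all flags of $\tau$ except possibly the two of largest mass are free. So each vertex now has at most two flags with $\alpha_i\ne0$.

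Remove these by two positive rounds followed by two negative rounds under Rule II. Before each of them we choose $A$ and pass to its stabilizer, which costs at most $2^U$ by (0.2)(b). At the end $\alpha=0$. Moreover all $\beta_D<1$, because the last round is negative.

The new edges of a refinement $\sigma$ can be distributed among the six rounds in at most $6^U$ ways. By Lemmas \ref{count} and \ref{hodge}, the initial size is at most $C^U\sum_\sigma\sigma!$. Now apply \eqref{ref}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count} for Rule I]
We first bound the speeds. List the masses at a vertex as $u_1\ge u_2\ge\cdots$, and put $W=\sum_{l\ge2}u_l$. For $i\ge3$ we have $Z_i\ge u_1(W-u_i)\ge u_1W/2$, so that $u_i^2/Z_i\le2u_i/W$. Hence the sum of $u_i^2/Z_i$ over the free flags at the vertex is at most $4$. For either side $S$ of a component $D$ it follows that
\begin{equation}\label{speed}
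m_D\ \le\ \sum_{i\in S}u_i^2+4\,e(S)\ \le\ 3\,u(S)^2 .
\end{equation}

A history with cut set $T$ is determined by a sequence of decisions: at each crossing of a member of $T$, either cut it or pass. We take simultaneous decisions one at a time, in a fixed order. When deciding on $D$, let $x$ be the mass of its lighter side in the tree produced by all earlier decisions, and put $\mu=2+3x^2$. Give probability $1/\mu$ to cutting and $1-1/\mu$ to passing. The probabilities of our histories have sum at most $1$. So it suffices to show that each of them has probability at least $C^{-U}$.

The masses of the sides of $D$ never increase. By \eqref{speed}, after a pass the next crossing of $D$ comes at least $1/\mu$ later, and there is a next crossing because $D$ is eventually cut. So the numbers $1/\mu$ at the passes of $D$ have sum at most $1$. Since $1-y\ge4^{-y}$ for $0\le y\le\frac12$, these passes together contribute a factor of at least $1/4$.

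It remains to bound the product of the numbers $\mu$ at the cuts. Associate to each cut the set of flags of $\tau$ on its lighter side. Of two such sets, the later is either disjoint from the earlier, or contained in it with at most half its mass. So the sets with mass in $[2^r,2^{r+1})$ are pairwise disjoint, and there are at most $U/2^r$ of them. Therefore
\[
\prod_{\text{cuts}}\mu\ \le\ 2^{U}\prod_{r\ge0}\big(2+3\cdot4^{r+1}\big)^{U/2^r}\ \le\ C^U. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{count} for Rule II]
Nothing moves at a vertex containing no flag of $A$. So once a component lies at such a vertex, it does not cross at any later time. In particular, a member of $T$ which starts at such a vertex is cut at time $0$. For these members put $j_D=0$.

Now let $D\in T$ start at the vertex of some $i\in A$. Its \emph{far side} is the side not containing $i$. Say that $D'\in T$, starting at the same vertex, is \emph{beyond} $D$ if its far side is strictly contained in that of $D$. Then $D'$ must be cut no later than $D$. Let $t_D$ be the time at which $D$ is cut. Let $t_D'$ be the last time at which a member beyond $D$ is cut, or $0$ if there is none. Define $j_D$ to be the number of crossings of $D$ during $[t_D',t_D)$.

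The vector $(j_D)$ determines the history. Indeed, proceed chronologically, and at any one time treat the members beyond $D$ before $D$. At a crossing, $D$ is cut exactly when everything beyond it has been cut and it has passed $j_D$ times from time $t'_D$ on.

Number the members of $T$ starting at the vertex of $i$ by $r_D=1,2,\dots$, in decreasing order of $t_D$. Before time $t_D$ the first $r_D$ of them are uncut, and all lie at the current vertex $v$ of $i$. Hence $n_v\ge r_D+3$. During $(t'_D,t_D)$ the far side of $D$ has a constant number $f_D$ of flags, and $f_D+1$ is the valence of the far end of the edge $D$ in the final tree. On this interval $m_D\le u_i^2f_D^2/r_D^2$, and so
\[
j_D\le1+u_i^2f_D^2/r_D^2 .
\]
We have $\sum f_D\le3U$ and $\prod_{r\ge1}(1+u^2/r^2)\le e^{\pi u}$. Consequently
\[
\prod_{D\in T}(2+j_D)\ \le\ 3^{U}\prod_Df_D^2\ \prod_{i\in A}e^{\pi u_i}\ \le\ C^U .
\]
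Since $\sum_{j\ge0}(2+j)^{-2}<1$, at most $C^{2U}$ vectors satisfy this inequality.
\end{proof}

\section{Maps to Projective Space}

Let $M=\Mb_{0,k}(\PP^N,d)$ with $k\ge1$. This is a smooth proper Deligne--Mumford stack with projective coarse space. Let $\Sigma\subseteq S_k$ be a subgroup fixing the first marking.

The diagonal torus $\mathbf T$ acts on $\mathcal M=[M/\Sigma]$, and we recall its fixed loci from \cite{K}, \cite{GP}. They are indexed by trees $\Gamma$ with $k$ legs, taken up to relabelling by $\Sigma$. Each vertex is labelled by a coordinate point of $\PP^N$, with adjacent labels distinct. Each edge $e$ has a degree $d_e\ge1$, with $\sum d_e=d$, and represents a totally ramified cover $C_e$ of a coordinate line. The fixed locus is $\mathcal M_\Gamma=[\Mb_\Gamma/A_\Gamma]$. Here $A_\Gamma$ is an extension of $G_\Gamma$ by $\prod\mu_{d_e}$, and $G_\Gamma$ is the group of automorphisms of $\Gamma$ acting on the legs through $\Sigma$. By (0.4), and since there are at most $C^{d+1}$ choices of labels and degrees,
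\begin{equation}\label{graphs}
\sum_\Gamma\frac{\Gamma!}{|G_\Gamma|}\ \le\ \frac{k!}{|\Sigma|}\,C^{d+k}.
\end{equation}

Give the $l$-th coordinate the real weight
\[
w_l=l+l^2\sqrt2\qquad(0\le l\le N).
\]
Every rational character of $\mathbf T$ then has a real \emph{weight}. Call a $(\mathbf T\times\Sigma)$-equivariant vector bundle on $M$ \emph{$K$-bounded} if its pull-back to each $\Mb_\Gamma$ is trivial as a vector bundle, with weights in $[-K,K]$.

Let $\pi:\mathcal C\to M$ be the universal curve and $f:\mathcal C\to\PP^N$ the universal map. For $j\ge0$ the bundle $\pi_*f^*\OO(j)$ has rank $jd+1$ and is $jw_N$-bounded, because its sections are constant on contracted components. Similarly $\ev_i^*\OO(j)$ is trivial on each $\Mb_\Gamma$, with weight at most $|j|w_N$ in absolute value.

\begin{proposition}\label{proj}
If $\mathcal P$ is $K$-bounded and $b$ is $\Sigma$-invariant, then
\[
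\Big\|H^*\big(M,\ \mathcal P\otimes\textstyle\bigotimes L_i^{b_i}\big)\Big\|_\Sigma\ \le\ k!\cdot\rk\mathcal P\cdot C^{\,d+k+K+|b|}.
\]
\end{proposition}

We begin with the weights of the normal bundle $\NN$ of $\mathcal M_\Gamma$. Call a node \emph{mixed} if it joins some $C_e$ to a contracted component. By \cite{GP}, the pull-back of $\NN$ to $\Mb_\Gamma$ has an equivariant filtration with three kinds of pieces:
\begin{enumerate}
\item[(1).] a trivial bundle, which is a quotient of the moving part of $H^0(f^*T_{\PP^N})$;
\item[(2).] a trivial line bundle for each node joining two curves $C_e$ and $C_{e'}$;
\item[(3).] for each mixed node, the product of $L_i^{-1}$ with the tangent line of $C_e$, where $i$ is the corresponding flag.
\end{enumerate}

\begin{lemma}\label{weights}
No weight of $\NN$ is zero. A piece of kind {\rm(3)} has weight at least $1/d_e$ in absolute value. The product of $(1-e^{-|y|})^{-1}$ over the weights $y$ of kinds {\rm(1)} and {\rm(2)} is at most $C^{d+1}$.
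\end{lemma}

\begin{proof}
The case $d=0$ is clear, so assume $d>0$. Let $e$ join the points $g$ and $h$. The tangent weights at the ends of $C_e$ are $\pm(w_g-w_h)/d_e$, and $|w_g-w_h|\ge1$. This settles (3).

The space $H^0(f^*T_{\PP^N})$ embeds in $\bigoplus_eH^0(C_e,f^*T_{\PP^N})$. By the Euler sequence, the weights of the summand for $e$ are, up to sign, among the numbers
\[
\frac{r\,w_g+(d_e-r)\,w_h}{d_e}-w_l\qquad(0\le r\le d_e,\ \ 0\le l\le N).
\]
Since $l\mapsto l^2$ is strictly convex, such a number vanishes only when the character is trivial. A nonzero element $p+q\sqrt2$ of $\mathbf Z[\sqrt2]$ has absolute value at least $1/|p-q\sqrt2|$. So the nonzero numbers in the list have absolute value at least $1/(Cd_e^2)$.

For fixed $l$ the numbers form an arithmetic progression with step at least $1/d_e$. Using $(1-e^{-y})^{-1}\le1+1/y$ for $y>0$, we find that they contribute at most
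\[
(1+Cd_e^2)^2\prod_{r=1}^{d_e}\Big(1+\frac{d_e}r\Big)^2=(1+Cd_e^2)^2\binom{2d_e}{d_e}^2\le C^{d_e}.
\]

A weight of kind (2) is $\pm\big((w_g-w_h)/d_e+(w_g-w_{h'})/d_{e'}\big)$ with $h,h'\ne g$. By the same two arguments it is nonzero, and at least $1/(C(d_ed_{e'})^2)$ in absolute value. Each edge meets at most two nodes, so these weights also contribute at most $C^d$.
\end{proof}

Write $\NN=\NN_+\oplus\NN_-$ according to the sign of the weights, and set
\[
\mathcal S_\Gamma=\Sym(\NN_+)\otimes\det\NN_+\otimes\Sym(\NN_-^\vee).
\]
All its weights are nonnegative. We use a subscript $y$ for the part of weight $y$. The following is the equivariant holomorphic Morse inequality (cf.\ \cite{W}, \cite[\S2]{T}).

\begin{lemma}\label{morse}
For any $\mathbf T$-equivariant vector bundle $\FF$ on $\mathcal M$ and any $y$,
\[
\dim H^*(\mathcal M,\FF)_y\ \le\ \sum_\Gamma\dim H^*(\mathcal M_\Gamma,\FF\otimes\mathcal S_\Gamma)_y .
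\]
\end{lemma}

\begin{proof}
Choose a one-parameter subgroup which has the same signs as $w$ on the finitely many normal characters. Consider the Bia\l ynicki-Birula decomposition of $\mathcal M$ \cite[\S5]{AHR}. Its strata are smooth, $\mathbf T$-invariant and locally closed. The stratum $\mathcal Z_\Gamma$ is an affine fibration over $\mathcal M_\Gamma$, with fibre directions $\NN_-$ and normal directions $\NN_+$. Since the coarse space is projective, the strata can be ordered so that each is closed in the complement of the earlier ones.

Thus $R\Gamma(\FF)$ has a finite filtration whose graded pieces are the local cohomology complexes along the $\mathcal Z_\Gamma$. Filter each of these by pole order along $\mathcal Z_\Gamma$, and then by order of vanishing along $\mathcal M_\Gamma$. The associated graded is $R\Gamma(\mathcal M_\Gamma,\FF\otimes\mathcal S_\Gamma)$, up to shift. Only finitely many steps contribute to a given weight, so the inequality follows.
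\end{proof}

\begin{proof}[Proof of Proposition \ref{proj}]
Put $\FF=\mathcal P\otimes\bigotimes L_i^{b_i}$. Tensoring $\mathcal P$ with a representation of $\Sigma$ preserves $K$-boundedness. So by (0.2) it is enough to prove that
\[
\dim H^*(\mathcal M,\FF)\le\frac{k!}{|\Sigma|}\cdot\rk\mathcal P\cdot C^{\,d+k+K+|b|}.
\]
If the $i$-th leg lies at an unstable vertex of $\Gamma$, then $L_i$ is trivial on $\Mb_\Gamma$, of weight at most $w_N$ in absolute value. Otherwise it is the line bundle $L_i$ of (0.3), with weight zero. So the weights of $\FF$ on the fixed loci lie in $[-K',K']$, where $K'=K+w_N|b|$.

Lemma \ref{morse}, applied to $w$ and to $-w$, shows that the weights of $H^*(\mathcal M,\FF)$ also lie in $[-K',K']$. Multiplying the inequality of that lemma by $e^{K'-y}$ and summing over $y$, we obtain
\begin{equation}\label{sum}
\dim H^*(\mathcal M,\FF)\ \le\ e^{2K'}\sum_\Gamma\sum_{y\ge0}e^{-y}\dim H^*\big(\mathcal M_\Gamma,\FF\otimes(\mathcal S_\Gamma)_y\big).
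\end{equation}

Fix $\Gamma$, and pass to the associated graded of the filtration of $\NN$. Then $\FF\otimes(\mathcal S_\Gamma)_y$ becomes a sum of bundles $P_{a,y}\otimes\bigotimes L_i^{a_i}$ on $\Mb_\Gamma$, permuted by $A_\Gamma$, where the $P_{a,y}$ are vector spaces. Here $a_i=b_i$ for the legs at stable vertices, while the exponents at the mixed nodes vary. Write $d_i$ for the degree of the edge containing such a flag $i$. By Lemma \ref{weights},
\[
\sum_ye^{-y}\dim P_{a,y}\ \le\ \rk\mathcal P\cdot C^{d+1}\prod_{i\text{ mixed}}e^{-|a_i|/d_i}.
\]

Cohomology on $\mathcal M_\Gamma$ is the $A_\Gamma$-invariant part of cohomology on $\Mb_\Gamma$. Take invariants under $\prod\mu_{d_e}$ first; this only shrinks the spaces $P_{a,y}$. Then apply (0.2) and Proposition \ref{vertex} to the stabilizer of each $a$ in $G_\Gamma$. The tree $\Gamma$ has at most $2d+k$ flags, so its term in \eqref{sum} is at most
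\[
\frac{\Gamma!}{|G_\Gamma|}\cdot\rk\mathcal P\cdot C^{\,d+k+|b|}\prod_{i\text{ mixed}}\ \sum_{r\ge0}e^{-r/d_i}\,C^{\sqrt r}.
\]
Since $c\sqrt r\le r/(2d_i)+c^2d_i/2$ for every $c$, the last sum is at most $C^{d_i}$. Finally $\sum d_i\le2d$, and \eqref{graphs} completes the proof.
\end{proof}

\section{Resolutions of the Target}

It remains to pass from $\PP^N$ to $X$. Replacing $\PP^N$ by the linear span of $X$, we may write the homogeneous coordinate ring of $X$ as $R=S/I$, where $S=\CC[x_0,\dots,x_N]$ and $I$ contains no linear form.

\begin{lemma}\label{tate}
There is an integer $c\ge1$ with the following properties.
\begin{enumerate}
\item[(i).] The ring $R$ is resolved by a free graded-commutative differential graded $S$-algebra $S[Y]$. The set $Y_i$ of variables of homological degree $i\ge1$ has at most $c^i$ elements, and their internal degrees lie in $[1,ci]$.
\item[(ii).] Each $E\in\mathcal E$ has a left resolution on $X$ whose $i$-th term is a sum of at most $c^{i+1}$ line bundles $\OO_X(j)$, with $|j|\le c(i+1)$.
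\end{enumerate}
\end{lemma}

\begin{proof}
For a finitely generated graded $R$-module $V$, let $P^R_V(t,s)$ be the generating series of its graded Betti numbers, with $t$ recording homological degree. Serre's inequality \cite[Proposition 3.3.2]{A}, whose proof respects internal degrees, bounds this series coefficientwise by
\[
\frac{P^S_V(t,s)}{1-t\,\big(P^S_R(t,s)-1\big)} .
\]
The series over $S$ have finitely many terms, and (ii) follows.

For (i), let $S[Y]$ be the minimal model of $R$. The numbers of its variables are the deviations of $R$ \cite[\S\S7.1--7.2]{A}. In particular, the number of bidegree $(i,j)$ is at most $\dim\operatorname{Tor}^R_{i+1}(\CC,\CC)_j$. Now apply Serre's inequality to $V=\CC$.
\end{proof}

Let $\iota:\dM_{k,d}(X)\to M$ be the natural map. On $M$ define the vector bundles
\[
\mathcal V_i=\bigoplus_{y\in Y_i}\pi_*f^*\OO(\deg y).
\]

\begin{lemma}\label{weil}
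The algebra $\iota_*\OO$ is the colimit of a sequence $\OO_M=\mathcal B_0\to\mathcal B_1\to\cdots$. Each $\mathcal B_i$ has an exhaustive increasing filtration which starts with $\mathcal B_{i-1}$ and has graded pieces
\[
\mathcal B_{i-1}\otimes\Sym^r\big(\mathcal V_i^\vee[i]\big)\qquad(r\ge0).
\]
All this is equivariant for permutations of the markings.
\end{lemma}

\begin{proof}
The derived stack of genus zero stable maps to $\PP^N$ is $M$ itself, since these maps are unobstructed. So $\dM_{k,d}(X)$ is the Weil restriction along $\pi$ of the derived fibre product $\mathcal C\times_{\PP^N}X$.

Sheafify $S[Y]$ and pull it back to $\mathcal C$. This presents the structure sheaf of the fibre product as the colimit of algebras $\mathcal A_i$, where $\mathcal A_0=\OO_{\mathcal C}$ and
\[
\mathcal A_i=\mathcal A_{i-1}\otimes_{\Sym(\mathcal G_i^\vee[i-1])}\OO_{\mathcal C},\qquad \mathcal G_i=\bigoplus_{y\in Y_i}f^*\OO(\deg y).
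\]
On algebras, Weil restriction is left adjoint to $\pi^*$. Hence it preserves colimits, and it takes $\Sym(\mathcal G_i^\vee[i-1])$ to $\Sym((R\pi_*\mathcal G_i)^\vee[i-1])$. The curves have genus zero, so $R\pi_*\mathcal G_i=\mathcal V_i$. Thus $\iota_*\OO$ is the colimit of the algebras
\[
\mathcal B_i=\mathcal B_{i-1}\otimes_{\Sym(\mathcal V_i^\vee[i-1])}\OO_M .
\]
The Koszul resolution of $\OO_M$ over the symmetric algebra gives the filtration. The construction does not involve the labels of the markings, so it is equivariant.
\end{proof}

\begin{proof}[Proof of the Theorem]
We may assume that $\OO_X\in\mathcal E$. The universal curve $\dM_{1,d}(X)\to\dM_{0,d}(X)$ induces an isomorphism on the cohomology of the structure sheaves, so we may assume that $k\ge1$. By (0.2)(b) we may assume, at the cost of a factor $k$, that $\Sigma$ fixes the first marking.

Let $\mathcal K_\bullet(E)$ denote the terms of the resolution in Lemma \ref{tate}(ii), regarded as sums of line bundles on $\PP^N$ and with no differential. Let $\mathcal P_n$ be the vector bundle on $M$ which is the part of homological degree $n$ of
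\[
\Sym\Big(\bigoplus_{i\ge1}\mathcal V_i^\vee[i]\Big)\otimes\bigotimes_{i=1}^k\ev_i^*\mathcal K_\bullet(E_i).
\]
Filter the insertions by the homological degree in their resolutions, and apply the projection formula and Lemma \ref{weil}. The stack $M$ has cohomological dimension at most $\dim M$. So for fixed $p$ only finitely many steps of these filtrations matter, and we obtain
\begin{equation}\label{final}
\|H^p_d(E,b)\|_\Sigma\ \le\sum_{0\le n\le\dim M-p}\Big\|H^{p+n}\big(M,\ \mathcal P_n\otimes\textstyle\bigotimes L_i^{b_i}\big)\Big\|_\Sigma .
\end{equation}

The torus need not preserve $X$, but it acts naturally on each $\mathcal P_n$. By Lemma \ref{tate}, this bundle is $C(n+k)$-bounded. Moreover $\rk\mathcal V_i\le c^i(cid+1)$, so for $t=1/(2c)$,
\[
\sum_n\rk(\mathcal P_n)\,t^n\ \le\ (2c)^k\prod_{i\ge1}(1-t^i)^{-c^i(cid+1)}\ \le\ C^{\,d+k}.
\]
Hence $\rk\mathcal P_n\le C^{\,d+k+n}$. By Proposition \ref{proj}, the $n$-th term of \eqref{final} is at most $k!\,C^{\,d+k+|b|+n}$. Since $\dim M=(N+1)d+N+k-3$, this proves (i).

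Now suppose that $X$ is smooth. Its normal bundle $N_X$ is globally generated, and is a subbundle of a fixed sum of line bundles. So $\iota$ is a quasi-smooth closed immersion whose virtual codimension $r=h^0(f^*N_X)$ is at most $C(d+1)$. Locally $\iota_*\OO$ is therefore a Koszul complex of length $r$. Each $E_i$ has Tor-dimension at most $\dim X$. It follows that $H^p_d(E,b)=0$ unless
\[
-r-k\dim X\ \le\ p\ \le\ \dim M .
\]
Summing (i) over this range proves (ii).
\end{proof}

\begin{remark}
The argument is confined to genus zero in two places. Lemma \ref{morse} uses the smoothness of $M$, and \S1 uses the fact that the classes $\psi_i$ are supported on the boundary. We do not prove the corresponding bound in positive genus, and we have not tried to optimize $C$.
\end{remark}

\end{document}
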